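\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amssymb,amsmath}

\begin{document}
\title{Gaps between avalanches in sheared glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulated CuZrAl glasses flow through stress drops with a universal exponent $\beta\approx1.16$, and the distribution of the strain gaps between the drops looks flat. We prove that these observations are linked in elastoplastic lattice models with Eshelby interactions and random thresholds. The proofs hold in any dimension $d\ge2$, before or after yield, for any preparation and composition within the model. Let the mean gap vanish as the size $N$ grows, and let a fraction $q$ of the avalanches stay finite. Then a gap is shorter than $t$ mean gaps with probability at least $q^2t/(1+qt)$, so a positive gap exponent requires $q=0$. For $\beta>1$ the avalanches become locally Poissonian and the gap distribution is a mixture of exponentials. If moreover the residual stresses have a homogeneous pseudogap with exponent $\theta_p$, the steady-state mean drop $N^{-\alpha}$ obeys $1/(1-\alpha)\ge1/\theta_p+1/(2-\beta)$. This excludes the standard extreme-value relation.
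\end{abstract}

\maketitle

\section{Introduction}

A slowly sheared glass alternates between elastic loading and sudden stress drops. Each drop is an avalanche of local slips, coupled by the long-range Eshelby field~\cite{picard,nicolas}. The stress-strain curve is thus described by the drops $\Delta\tau$ and by the strain gaps $\Delta\gamma$ between them.

The usual theory identifies a gap with the smallest of $N$ independent residual stresses $x$, drawn from a density with a pseudogap, $P(x)\propto x^{\theta_p}$~\cite{karmakar,linEPL,linPNAS}. The gaps then follow a Weibull law, with $p(\Delta\gamma)\propto\Delta\gamma^{\theta}$ at small values and $\theta=\theta_p$. Their mean scales as $N^{-\alpha}$, where
\begin{equation}\label{ev}
\alpha=1/(1+\theta_p).
\end{equation}
A standard scaling relation of the yielding transition rests on this estimate~\cite{linPNAS}.

Simulations support the Weibull law for the first event, but not in strained samples~\cite{karmakar,hentschel}. Tyukodi \textit{et al.}~\cite{tyukodi} found nearly exponential gaps in steady flow, and a size-dependent plateau in $P(x)$. The plateau also appears in atomistic glasses~\cite{ruscher}, and Ferrero and Jagla~\cite{ferrero} attributed it to the discreteness of the stress kicks. Closest to our work, Korchinski \textit{et al.}~\cite{korchinski} argued from two-dimensional simulations that the largest avalanches set its width, and proposed a replacement for Eq.~\eqref{ev}. In Refs.~\cite{tyukodi,korchinski} the mean gap lies outside the plateau at all simulated sizes, so the thermodynamic limit is an extrapolation. Ref.~\cite{korchinski} also leaves open the three-dimensional and transient cases.

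For CuZrAl, M\"akinen \textit{et al.}~\cite{makinen} found the post-yield distribution
\begin{equation}\label{drops}
p(\Delta\tau)\propto\Delta\tau^{-\beta}e^{-(\Delta\tau/\Delta\tau_0)^2},\qquad\beta=1.16,
\end{equation}
for all the compositions and cooling rates they studied. They describe the gap distribution as becoming flat, while their Weibull fits level off at $\theta=0.3\pm0.1$.

Here we show that, in a broad class of lattice models, any $\beta>1$ rules out a positive $\theta$ and fixes the form of the gap distribution. We assume neither independent kicks nor a steady state. To our knowledge no such result has been proved in finite dimensions.

We first define the models. The results then cover the rate of avalanches, the mean stress drop, the effect of one avalanche on the soft regions, and the gap distribution. We close with the scope of the proofs and their consequences for simulations.

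\section{Methods}

\textit{Elastoplastic model ---}
We take $N=L^d$ blocks on a periodic cubic lattice, with $d\ge2$~\cite{baret,nicolas}. Block $j$ has a stress $\sigma_j$ and a threshold $y_j$, and the shear modulus is one. A slip of amplitude $u$ at block $i$ changes each $\sigma_j$ by the kick $uG(j-i)$. We normalize $\sum_rG(r)=-1$ and assume only two further properties of the Eshelby propagator~\cite{picard}:
\begin{align}
|G(r)|&\le C_0(1+|r|)^{-d},\label{decay}\\
G(r)&\ge c_0|r|^{-d}\ \text{ if }|r_\perp|\le a|r_1|,\ r_0\le|r|\le aL.\label{lobe}
\end{align}
Here $r_1$ is the component along a positive lobe of $G$. The positive constants $C_0,c_0,r_0$ and $a<1/2$ do not depend on $N$.

The amplitudes lie in a fixed interval $[u_-,u_+]$ with $u_->0$. They may be random and may depend on the block and on the past, but not on thresholds that have not been reached. Below, $c$ and $C$ are positive constants that depend only on $d$, $u_\pm$ and the constants in Eqs.~\eqref{decay} and~\eqref{lobe}.\\

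\textit{Preparation and composition ---}
A block receives an independent threshold at the start and after each of its slips. This exceeds $y$ with probability $\exp(-\int_{-\infty}^y\rho_j)$. The hazard $\rho_j$ is nondecreasing, not identically zero, and bounded by some $\rho_+\ge1$. The initial thresholds are conditioned on stability.

The initial stresses and hazards are otherwise arbitrary, and they represent the cooling history. Hazards may differ between blocks and between draws, which allows for composition and softening. The bound $\rho_+$ may grow as a power of $\ln N$. Exponential thresholds are therefore included. So are Gaussian ones, and Weibull ones of shape at least one, after modifying a tail whose probability is smaller than any power of $1/N$.\\

\textit{Athermal quasistatic shear ---}
All stresses rise with the strain $\gamma$ until one block, the epicentre, reaches its threshold. The avalanche then proceeds in rounds at fixed strain. In each round all blocks with $\sigma_j\ge y_j$ slip. We assume that avalanches end, and denote the number of slips by $S$. Thus $u_-S\le N\Delta\tau\le u_+S$.\\

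\textit{Statistics in a strain bin ---}
Take any strain bin of width $\Gamma$. Let $K$ be the expected number of avalanches in it, and call $g=\Gamma/K$ the mean gap. Pooling the avalanches of many samples defines the average
\[
\langle X\rangle=K^{-1}\,\mathbb E\sum_{\text{avalanches in the bin}}X
\]
and a corresponding probability $\Pr$. Each avalanche is assigned the gap $\Delta\gamma$ that follows it. In steady flow, stress balance gives $\langle\Delta\tau\rangle=g$.

By the thermodynamic limit we mean any sequence of systems with $K\to\infty$ and $g\rho_+^n\to0$ for every fixed $n$. A fixed bin with $g=N^{-\alpha+o(1)}$ and $\alpha>0$ is an example. We write
\[
q_s=\Pr(S\le s),\qquad q=\lim_{s\to\infty}\liminf_{N\to\infty}q_s,
\]
so that $q$ is the fraction of avalanches that stay finite. If Eq.~\eqref{drops} holds from single slips upward with $\beta>1$, then
\begin{equation}\label{tail}
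\Pr(S>s)=O(s^{1-\beta})\quad\text{uniformly in }N,
\end{equation}
and $q=1$. Equation~\eqref{tail} is an input from simulations, and we say where it is used.

\section{Results}

\subsection{Generic behavior}

By the history we mean the stresses, hazards and slips up to the present. Let $m_j$ be the largest stress that block $j$ has withstood with its current threshold. The history depends on that threshold only through the event $y_j>m_j$. Given the history, the thresholds are therefore independent, and each is conditioned on $y_j>m_j$.

In a stable state define, for $x\ge0$,
\begin{equation}\label{hazard}
w_j(x)=\rho_j(\sigma_j+x)\,\mathbf 1[\sigma_j+x\ge m_j],
\end{equation}
and let $h(x)=\sum_jw_j(x)$. A further strain $x$ produces no event with probability $\exp(-\int_0^xh)$. The function $h$ is nondecreasing. We use three standard consequences~\cite{daley}.

(i) Evaluate $h$ just after an avalanche. Then $E=\int_0^{\Delta\gamma}h$ is a unit exponential variable, independent of the history up to that point.

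(ii) Avalanches start at the rate $\lambda=h(0)$ of the current state, so $K=\mathbb E\int_{\rm bin}\lambda\,d\gamma$. Weighting each avalanche by the inverse of the rate at its onset gives $K\langle1/\lambda\rangle\le\Gamma$. Hence
\begin{equation}\label{z}
\langle z\rangle\le1,\qquad z=1/(g\lambda).
\end{equation}

(iii) At an onset, the epicentre is block $i$ with probability $w_i/\lambda$, where $w_i=w_i(0)$.

We call $w_i$ the weight of block $i$, and call the block soft if $w_i>0$. A soft block has $\sigma_i=m_i$.

\subsection{Stress drops}

Given the history, the residual stress $y_j-\sigma_j$ has density $w_j(x)$, up to a factor between $e^{-\rho_+x}$ and one. A local version of $P(x)$ is therefore
\[
P_j(x)=|B_j|^{-1}\sum_{k\in B_j}w_k(x),
\]
where $B_j$ is the ball of radius $x^{-1/d}$ around $j$.

Fix $0<x\le\min(1,\Gamma/3)$, and cut from the bin $n_w=\lfloor\Gamma/3x\rfloor\ge\Gamma/6x$ disjoint windows of length $3x$. We call the pseudogap homogeneous at scale $x$ if
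\begin{equation}\label{hom}
P_j(x)\ge Ax^{\theta_p}\ \text{ with probability at least }\epsilon,
\end{equation}
for a uniformly chosen block at the start of a uniformly chosen window. Here $A,\epsilon>0$ are fixed.

This condition says that the pseudogap is not carried only by rare places or rare strains. By the Paley--Zygmund inequality, it holds if $P_j(x)$ has mean of order $x^{\theta_p}$ and bounded relative variance. That includes independent blocks with fixed $\rho_+$ and $\theta_p\le1$.\\

\textit{Theorem 1 ---} Condition~\eqref{hom} implies
\begin{equation}\label{mean}
Ng\le\max\Big\{\frac{12}{A\epsilon}\,x^{-\theta_p},\
\frac{C\ln N}{\epsilon}\big\langle\min(S,Nx)\big\rangle\Big\}.
\end{equation}

\textit{Proof ---}
Call a block quiet in a window if it does not slip and the absolute values of its kicks add up to at most $x$. Call a ball quiet if all its blocks are.

Suppose a window contains $S_w$ slips. At most $CS_w/x$ centres $j$ lie within $2x^{-1/d}$ of a slip. For any other centre, Eq.~\eqref{decay} bounds the total absolute kick on each block of $B_j$ by $C\sum_{\text{slips }i}(1+|j-i|)^{-d}$. Summed over $j$, this is at most $CS_w\ln N$, so it exceeds $x$ for at most $CS_w\ln N/x$ centres.

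The fraction of balls that are not quiet is thus at most $C\ln N\min(S_w,Nx)/(Nx)$. The function $\min(\cdot,Nx)$ is subadditive, and $K/n_w\le6x/g$. Averaged over windows and samples, the fraction is therefore at most
\[
f=C\ln N\,\langle\min(S,Nx)\rangle/(Ng).
\]
If $f\ge\epsilon/2$, the second bound in Eq.~\eqref{mean} holds.

Suppose instead that $f<\epsilon/2$. Take a quiet block $k$ that starts the window at stress $\sigma$ with $w_k(x)>0$, so that $m_k\le\sigma+x$. Let $\kappa_+$ and $\kappa_-$ be the total sizes of its positive and negative kicks. It ends at stress $\sigma+3x+\kappa_+-\kappa_-$.

Among the stress levels above $\sigma+x$, those first reached by kicks have total length at most $\kappa_+$. A length of at least $2x-\kappa_-\ge x$ is therefore first reached during loading. While it crosses these levels, the block has weight at least $w_k(x)$. It thus contributes at least $xw_k(x)$ to $\int\lambda\,d\gamma$.

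Every block belongs to $|B_j|$ balls, so (ii) gives
\[
K\ge x\,\mathbb E\sum_{\rm windows}\ \sum_{B_j\text{ quiet}}P_j(x)
\ge x\,n_wN\,\frac\epsilon2\,Ax^{\theta_p}.
\]
Since $xn_w\ge\Gamma/6$, this is the first bound in Eq.~\eqref{mean}. $\square$\\

Now assume Eq.~\eqref{tail} with $1<\beta<2$. Then $\langle\min(S,Nx)\rangle=O((Nx)^{2-\beta})$. If Eq.~\eqref{hom} holds at $x=N^{-(2-\beta)/(2-\beta+\theta_p)}$, the two terms in Eq.~\eqref{mean} have the same power of $N$. For $g=N^{-\alpha+o(1)}$ we obtain
\begin{equation}\label{ineq}
\alpha\ \ge\ 1-\frac{\theta_p(2-\beta)}{2-\beta+\theta_p}\ >\ \frac1{1+\theta_p}.
\end{equation}
Equation~\eqref{ev} thus fails by a power of $N$, although it is itself derived from a homogeneous pseudogap.

In steady flow $\alpha$ is also the exponent of the mean stress drop. With a cutoff $S_c\sim L^{d_f}$ and $\langle S\rangle\sim S_c^{2-\beta}$, the first inequality becomes $\beta\ge2-\theta_p(d-d_f)/d_f$. The corresponding equality is the proposal of Ref.~\cite{korchinski}. We have proved one side of it in every dimension, and Eq.~\eqref{ineq} applies to transients as well.

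\begin{table}[tb]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Ref. & $d$ & $\theta_p$ & $\beta$ & $\alpha$ & Eq.~\eqref{ev} & Eq.~\eqref{ineq}\\
\hline
\cite{linPNAS} & 2 & 0.57 & 1.2--1.36 & 0.67 & 0.64 & 0.67--0.70\\
\cite{linPNAS} & 3 & 0.35 & 1.3--1.45 & 0.78 & 0.74 & 0.77--0.79\\
\cite{tyukodi} & 2 & 2/3 & 1.3 & 0.675 & 0.60 & 0.66\\
\cite{korchinski} & 2 & 0.52 & 1.37 & 0.70 & 0.66 & 0.72\\
\hline
\end{tabular}
\caption{Published exponents, with the extreme-value estimate and our lower bound for $\alpha$. The ranges reflect two ways of measuring $\beta$. The quoted errors of Ref.~\cite{korchinski} give about $\pm0.02$ on the last entry.}
\label{tab}
\end{table}

Table~\ref{tab} compares the bound with published simulations. In each case $\alpha$ exceeds the estimate~\eqref{ev} and lies within about $0.03$ of the bound. These simulations use other threshold or update rules than ours, so the comparison is only indicative.

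\subsection{Survival of the soft blocks}

From here on we drop condition~\eqref{hom}. A small avalanche could erase the soft blocks only if they were packed into a few dense clusters. We show that an avalanche starting in such a cluster is unlikely to be small. This is the logarithmic instability noted by Lin \textit{et al.}~\cite{linEPL}, which we extend from a uniform density to an arbitrary arrangement of blocks.

Fix an integer $s\ge1$ and $0<\delta<1$. At an onset define
\[
\Lambda_i=\sum_{j\ne i}\big[1-e^{-u_-w_jG_+(j-i)}\big],
\]
where $G_+=\max(G,0)$. Call block $i$ tame if $\Lambda_i<2s+4/\delta$. With $C_1=\max(1,C_0u_+)$ and a sufficiently large $C$, set
\begin{equation}\label{lam0}
R=(C_1s\lambda/\delta)^{1/d},\qquad\lambda_0=\rho_+^{C}\,e^{Cs^3/\delta^3}.
\end{equation}

\textit{Lemma 1 ---} If $\lambda\ge\lambda_0$, the tame blocks in any ball of radius $R$ have total weight less than $\delta\lambda/s$.\\

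\textit{Proof ---}
Suppose they have weight $V\ge\delta\lambda/s$. Represent each of them by its image in $\mathbb Z^d$ nearest to the centre of the ball. Put $v_i=w_i$ at these points and $v_i=0$ elsewhere.

Choose an integer $b\ge\max(r_0,\sqrt d/a)$ and let $M=3(2b+1)$. Let $n$ be the largest integer with $M^n\le(a/2)(\lambda/\rho_+)^{1/d}$. Then $M^n\le R$, and $2M^n\le aL$ because $\lambda\le\rho_+N$. For $0\le k\le n$, partition $\mathbb Z^d$ into nested cubes $Q$ of side $M^k$ and set
\[
e_k=\frac1{VM^{kd}}\sum_Qv(Q)^2,
\]
where $v(Q)$ is the total weight in $Q$.

We have $e_0\le\rho_+$, and the Cauchy--Schwarz inequality gives $e_{k+1}\le e_k$. At most $(4R/M^n)^d$ cubes of side $M^n$ carry weight, so the same inequality gives
\[
e_n\ge\frac V{(4R)^d}\ge\eta,\qquad\eta=\frac{\delta^2}{4^dC_1s^2}.
\]
Hence $e_k>2e_{k+1}$ for at most $\log_2(\rho_+/\eta)$ values of $k$. Call a scale $k<n$ good if $e_k\le2e_{k+1}$ and $M^k\ge\rho_+$. There are at least $c\ln\lambda-C\ln(\rho_+/\eta)$ good scales.

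At a good scale, split each cube of side $M^{k+1}$ into $M^{d-1}$ rods. A rod is a row of $M$ cubes of side $M^k$ along the $r_1$ axis. By Cauchy--Schwarz,
\[
\sum_{\rm rods}v({\rm rod})^2\ge VM^{kd}\,Me_{k+1}.
\]
The left side is the sum of $v_iv_j$ over ordered pairs in a common rod. Pairs whose cubes are at most $b$ positions apart contribute at most $(2b+1)VM^{kd}e_k$. The remaining pairs therefore contribute at least
\[
VM^{kd}\big[Me_{k+1}-(2b+1)e_k\big]\ge VM^{kd}\eta.
\]

The displacement $r$ of a remaining pair satisfies $bM^k<|r_1|<M^{k+1}$ and $|r_\perp|\le\sqrt d\,M^k$. It lies in the cone of Eq.~\eqref{lobe}, so $G(r)\ge cM^{-kd}$. Also $w_jG(r)\le C_0$, because $|r|\ge\rho_+$. The term of $j$ in $\Lambda_i$ is thus at least $cv_jM^{-kd}$.

Each good scale therefore adds at least $c\eta$ to $V^{-1}\sum_iv_i\Lambda_i$. Different scales involve disjoint ranges of $|r_1|$, so
\[
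V^{-1}\sum_iv_i\Lambda_i\ge c\eta\big[\ln\lambda-C\ln(\rho_+/\eta)\big].
\]
For $\lambda\ge\lambda_0$ this exceeds $2s+4/\delta$. That is impossible, since the left side is an average over tame blocks. $\square$\\

Let $\pi$ be the probability that $S\le s$, given the state at the onset but not the identity of the epicentre. Then $\langle\pi\rangle=q_s$.\\

\textit{Lemma 2 ---} If an avalanche starts at a rate $\lambda\ge\lambda_0$ and has $S\le s$, the state after it satisfies
\begin{equation}\label{survive}
h(x)\ge(\pi-2\delta)\lambda\quad\text{for all }x\ge\delta/\lambda.
\end{equation}

\textit{Proof ---}
Given the epicentre $i$ and its amplitude, the first slip destabilizes the other blocks independently. Their number $X$ has mean $\mu\ge\Lambda_i$ and variance at most $\mu$, and $S\ge1+X$. If $i$ is not tame, Chebyshev's inequality bounds the probability of $S\le s$ by $4/\mu\le\delta$. By (iii), the tame blocks must then have total weight at least $(\pi-\delta)\lambda$.

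Now let $S\le s$, and remove the balls of radius $R$ around the slips. By Lemma~1, tame blocks of total weight at least $(\pi-2\delta)\lambda$ remain. Each of them receives kicks of total absolute size at most $sC_0u_+/R^d\le\delta/\lambda$.

For a soft block among them, the new $m_j$ is the largest stress it had from the onset to the end of the avalanche. Therefore
\[
\sigma_j^{\rm onset}\le m_j\le\sigma_j^{\rm end}+\delta/\lambda.
\]
Since $\rho_j$ is nondecreasing, Eq.~\eqref{hazard} shows that for $x\ge\delta/\lambda$ the new $w_j(x)$ is at least the weight at the onset. Summing over these blocks gives Eq.~\eqref{survive}. $\square$

\subsection{Gap distribution}

Our first statement about the gaps needs no assumption on the avalanche sizes.\\

\textit{Theorem 2 ---} For every system size and strain bin, and all $s\ge1$, $0<\delta<1$ and $t>0$,
\begin{equation}\label{finite}
\Pr(\Delta\gamma\le tg)\ge\frac{q_s^2\,t}{1+q_st}-3\delta-g\lambda_0.
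\end{equation}
In the thermodynamic limit, therefore,
\begin{equation}\label{flat}
\liminf_{N\to\infty}\Pr(\Delta\gamma\le tg)\ge\frac{q^2t}{1+qt}.
\end{equation}

\textit{Proof ---}
Put $\pi'=(\pi-2\delta)_+$. Given an onset with $\lambda\ge\lambda_0$, Lemma~2 shows that $\Delta\gamma\le tg$ has probability at least
\begin{align*}
\pi\big[1-e^{-\pi'(t/z-\delta)_+}\big]
&\ge\pi'\big[1-e^{-\pi't/z}\big]-\delta\\
&\ge\frac{\pi'^2t}{z+\pi't}-\delta.
\end{align*}
The last step uses $1-e^{-y}\ge y/(1+y)$. The final expression never exceeds one, and Eq.~\eqref{z} gives $\Pr(\lambda<\lambda_0)\le g\lambda_0$. We may thus average it over all onsets at a cost $g\lambda_0$.

By Cauchy--Schwarz and Eq.~\eqref{z},
\[
\Big\langle\frac{\pi'^2t}{z+\pi't}\Big\rangle\ge\frac{\langle\pi'\rangle^2t}{1+\langle\pi'\rangle t}.
\]
The right side increases with $\langle\pi'\rangle$, with slope at most one, and $\langle\pi'\rangle\ge q_s-2\delta$. This proves Eq.~\eqref{finite}. Taking $N\to\infty$, then $\delta\to0$ and $s\to\infty$, gives Eq.~\eqref{flat}. $\square$\\

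A limiting distribution with $\theta>0$ would have probability $O(t^{1+\theta})$ below $t$. By Eq.~\eqref{finite}, this is possible only if $q_s\to0$ for every $s$, that is, if almost all avalanches grow without bound. In the opposite case $q=1$ we can identify the limit.\\

\textit{Theorem 3 ---} Suppose that $q=1$, as follows from Eq.~\eqref{tail} with any $\beta>1$. Let $\Delta\gamma_1,\Delta\gamma_2,\dots$ be the successive gaps after an avalanche of the bin. There are independent unit exponential variables $E_1,E_2,\dots$, independent of that avalanche's $z$ and $S$, such that for each fixed $i$
\begin{equation}\label{poisson}
\Delta\gamma_i/g-zE_i\to0
\end{equation}
in probability in the thermodynamic limit. For each fixed $t>0$ we also have
\begin{align}
\Pr(\Delta\gamma>tg)-\big\langle e^{-t/z}\big\rangle&\to0,\label{mixture}\\
1/[g\,h(tg)]-z&\to0\quad\text{in probability},\label{plateau}
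\end{align}
where $h$ is evaluated just after the avalanche.\\

\textit{Proof ---}
Define the $E_i$ by (i). Let $T=\Delta\gamma_1/g$, and let $z'=1/[g\,h(\Delta\gamma_1)]$ be the value of $z$ at the next onset. Since $h$ is nondecreasing, $E_1\le h(\Delta\gamma_1)\Delta\gamma_1$, or
\[
z'E_1\le T.
\]

Given $\delta<1/3$, choose $s$ so that $1-q_s\le\delta^2$ for large $N$. Markov's inequality then gives $\Pr(\pi<1-\delta)\le\delta$. Outside a set of probability $2\delta+o(1)$, Lemma~2 applies and gives $h(x)\ge(1-3\delta)\lambda$ for $x\ge\delta/\lambda$. Integrating over the gap, we find
\[
T\le z\big[\delta+E_1/(1-3\delta)\big].
\]

Next we compare $z$ and $z'$. For any function $0\le\phi\le1$, the sum of $\phi(z')-\phi(z)$ over the avalanches of a bin telescopes. The distributions of $z$ and $z'$ thus differ by at most $1/K$ in total variation. Both are tight by Eq.~\eqref{z}, and hence so is $T$.

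Take any subsequence along which $(z,z',T,E_1)$ converges in distribution. As $\delta$ is arbitrary, the limit satisfies
\[
z'E_1\le T\le zE_1.
\]
So $z'\le z$, while $z'$ and $z$ have the same distribution. This forces $z'=z$ and $T=zE_1$. Hence $z'-z$ and $T-zE_1$ tend to zero in probability.

Shifting by $i$ avalanches changes pooled probabilities by at most $i/K$. The same conclusions therefore hold for the later gaps, which proves Eq.~\eqref{poisson}. Equation~\eqref{mixture} follows because no limit of $zE_1$ has an atom at $t>0$.

It remains to prove Eq.~\eqref{plateau}. The lower bound on $h$ above gives $1/[g\,h(tg)]\le z+o(1)$ in probability. For the converse, fix $\zeta>0$ and let $\mathcal A$ be the event $1/[g\,h(tg)]<z-\zeta$. It implies $z>\zeta$ and is independent of $E_1$.

If $\mathcal A$ occurs and $E_1>2t/\zeta$, then $T>t$ outside a set of vanishing probability. Monotonicity of $h$ then gives $z'<z-\zeta$, which also has vanishing probability. Thus $\Pr(\mathcal A)\,e^{-2t/\zeta}\to0$. $\square$\\

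Successive avalanches therefore form locally a Poisson process. Preparation, composition and strain enter the gap statistics only through the distribution of its rate. Equation~\eqref{plateau} says that, in a typical state, the density of residual stresses is flat out to any fixed multiple of the mean gap. In this sense the weakest block lies inside the plateau, as anticipated in Refs.~\cite{tyukodi,korchinski}.

Every limiting gap distribution is a mixture of exponentials, with an atom at zero if $z$ can vanish. Its density decreases, and its cumulative distribution has slope $\langle1/z\rangle\ge1$ at the origin. At finite $N$, (ii) gives $\langle1/z\rangle=\overline{\lambda^2}/\overline\lambda^{\,2}$, where the bar averages over strain and samples. If this ratio stays bounded, then $\theta=0$ exactly. If it tends to one, the limit is the pure exponential $e^{-t}$.

The first gap of a pristine sample follows no avalanche, so it is exempt from these theorems. It has a Weibull law when $\rho_j(y)\propto(y-\sigma_j)^{\theta_p}$ just above the initial stress.

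\section{Conclusions}

In the lattice models studied here, the flat gap distribution follows from the abundance of small stress drops. A small avalanche leaves almost all the soft blocks soft, so the event rate passes through it unchanged. Any $\beta>1$ then gives locally Poissonian gaps, whatever the cooling history or composition. With a homogeneous pseudogap it also gives the exponent bound~\eqref{ineq}.

We have not derived $\beta$ or its universality, and the proofs concern lattice models rather than interatomic potentials. They do not cover thresholds with a sharp upper edge, or rules under which unstable blocks can recover without slipping. They also exclude Gaussian mean-field models~\cite{jagla}, whose kicks violate Eq.~\eqref{decay}. The scale $\lambda_0$ allows for the worst arrangement of soft blocks, and is too large to give useful error bounds at simulated sizes.

If CuZrAl belongs to this class, the results make three predictions for the system of Ref.~\cite{makinen}. First, the fitted $\theta=0.3\pm0.1$ is a finite-size value. Second, the event rate just after a drop, found there to be below average, must rise to at least the average as $N$ grows. Third, $\beta=1.16$ and a homogeneous pseudogap with $\theta_p\le1$ require $\alpha\ge0.54$. The measured $\alpha=0.44\pm0.03$ must then either increase with size or signal the absence of such a pseudogap, as might happen in a shear band.

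\begin{thebibliography}{99}
\bibitem{picard} G. Picard, A. Ajdari, F. Lequeux, and L. Bocquet, Eur. Phys. J. E \textbf{15}, 371 (2004).
\bibitem{nicolas} A. Nicolas, E. E. Ferrero, K. Martens, and J.-L. Barrat, Rev. Mod. Phys. \textbf{90}, 045006 (2018).
\bibitem{karmakar} S. Karmakar, E. Lerner, and I. Procaccia, Phys. Rev. E \textbf{82}, 055103 (2010).
\bibitem{linEPL} J. Lin, A. Saade, E. Lerner, A. Rosso, and M. Wyart, Europhys. Lett. \textbf{105}, 26003 (2014).
\bibitem{linPNAS} J. Lin, E. Lerner, A. Rosso, and M. Wyart, Proc. Natl. Acad. Sci. USA \textbf{111}, 14382 (2014).
\bibitem{hentschel} H. G. E. Hentschel, P. K. Jaiswal, I. Procaccia, and S. Sastry, Phys. Rev. E \textbf{92}, 062302 (2015).
\bibitem{tyukodi} B. Tyukodi, D. Vandembroucq, and C. E. Maloney, Phys. Rev. E \textbf{100}, 043003 (2019).
\bibitem{ruscher} C. Ruscher and J. Rottler, arXiv:1908.01081.
\bibitem{ferrero} E. E. Ferrero and E. A. Jagla, arXiv:2009.08519.
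\bibitem{korchinski} D. Korchinski, C. Ruscher, and J. Rottler, arXiv:2101.10688.
\bibitem{makinen} T. M\"akinen, A. D. S. Parmar, S. Bonfanti, and M. J. Alava, arXiv:2409.15058.
\bibitem{baret} J.-C. Baret, D. Vandembroucq, and S. Roux, Phys. Rev. Lett. \textbf{89}, 195506 (2002).
\bibitem{daley} D. J. Daley and D. Vere-Jones, \textit{An Introduction to the Theory of Point Processes}, Vol.~I, 2nd ed. (Springer, New York, 2003), Chap.~7.
\bibitem{jagla} E. A. Jagla, arXiv:1506.01005.
\end{thebibliography}

\end{document}
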